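\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\T{{\mathcal T}}
\def\M{{\mathcal M}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\alt{\operatorname{alt}}
\def\OPT{\operatorname{OPT}}
\def\std{\operatorname{std}}

\begin{document}
\title[Diameters of $m$-Tamari and metasylvester lattices]
{The diameters of the $m$-Tamari\\ and metasylvester lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tamari lattice on binary trees with $n\ge 11$ nodes has diameter $2n-6$,
about twice the obvious lower bound. Bousquet-M\'elou, Fusy and
Pr\'eville-Ratelle asked for the diameter of the $m$-Tamari lattice. We show
that it is $m(n-1)+\Theta(n)$, with constants independent of $m$, so that the
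factor $2$ disappears as $m$ grows. More precisely, the distance between any
two elements exceeds the Hamming distance of their bracket vectors by at most
$26n$.

The metasylvester lattice on decreasing $(m+1)$-ary trees behaves differently.
Its diameter is quadratic for $m=1$, and we show that it is
$m(2n-3)+\Theta(n\log n)$ for all $m\ge2$. For $m=2$, its metric determines the
optimal cost of accessing a permutation in a binary search tree, up to a factor
$O(\log\log n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Tamari order governs the product of the Hopf algebra of planar binary
trees, and its Hasse diagram is the graph of rotations. The diameter of this
graph is the subject of a classical theorem. For trees with $n$ nodes it is
$2n-6$, as proved for large $n$ by Sleator, Tarjan and Thurston \cite{STT} and
for all $n\ge11$ by Pournin \cite{Pou}. Two trees differ in at most $n-1$
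entries of their bracket vectors, and a rotation changes one entry. The theorem
thus says that in the worst case an entry has to change about twice on average,
which is what happens when one goes through a comb.

The $m$-Tamari lattices were introduced by Bergeron and Pr\'eville-Ratelle
\cite{BPR}. Novelli and Thibon \cite{NT} obtained them from the sylvester
classes of $m$-permutations, the words in which each of $n$ letters occurs $m$
times, and built Hopf algebras on them. They also found a finer congruence, the
metasylvester congruence, whose classes are decreasing $(m+1)$-ary trees. These
trees form a lattice \cite{Pons}, which is a case of the $s$-weak order of
Ceballos and Pons \cite{CP}.

Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle ended their enumeration of the
$m$-Tamari intervals \cite{BFP} by asking for the diameter $D_m(n)$ of the
$m$-Tamari lattice. The two arguments above give $m(n-1)\le D_m(n)\le 2m(n-1)$.
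We know of no better bound in the literature for $m\ge2$. The case $m=1$
suggests that the upper bound is the right one, but we shall prove that
\begin{equation}\label{eq:introT}
m(n-1)+n-3\ \le\ D_m(n)\ \le\ m(n-1)+26n\qquad(m\ge2).
\end{equation}
The upper bound comes from an estimate of \emph{all} the distances, valid for
the sylvester classes of any evaluation. Its error term depends only on the
number of distinct letters, and not on the length of the words. For the
metasylvester lattice, whose diameter does not seem to have been studied, we
obtain
\begin{equation}\label{eq:introM}
m(2n-3)+\Theta(n\log n)\qquad(m\ge2),
\end{equation}
again uniformly in $m$. This should be compared with the diameter $\binom n2$
of the weak order, which is the case $m=1$.

In both formulas, the term depending on $m$ is exact and the remainder is
determined up to a constant factor. We do not obtain the exact diameters. For
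$m\le 26$, the upper bound in \eqref{eq:introT} is no better than the
elementary one.

Several ideas are borrowed. Flipping large groups of parallel edges directly,
in an order which avoids conflicts, is the principle of the blow-ups of
Bjerkevik, Kleist, Ueckerdt and Vogtenhuber \cite{BKUV}. Dorfer \cite{Dor} used
it to show that rotation distance is NP-complete. What has to be shown here is
that no conflict arises, and above all that the auxiliary flips are only linear
in number. For this we use a cyclic form of the random search trees of Seidel
and Aragon \cite{SA}, with an accounting familiar from finger search trees
\cite{HMRT}. The upper bound in \eqref{eq:introM} uses the stable links of Kozma
and Saranurak \cite{KS}. The lower bound adapts Wilber's alternation bound
\cite{Wil}, and arguments of this kind have served for the diameters of graph
associahedra \cite{CPV,Bere}.

\bigskip
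Section~\ref{sec:graphs} describes the two families of graphs. In
Section~\ref{sec:tam}, we construct short paths in the $m$-Tamari lattices by a
sweep of the polygon, and deduce \eqref{eq:introT}. In Section~\ref{sec:meta},
we prove \eqref{eq:introM} and compare the metasylvester distance with binary
search trees. Section~\ref{sec:concl} lists what remains open.

\section{Sylvester and metasylvester graphs}\label{sec:graphs}

Throughout, $I=(i_1,\dots,i_n)$ is a composition of $N$. A word has
\emph{evaluation} $I$ if each letter $k$ occurs $i_k$ times in it. We set
$\sigma_k=i_1+\dots+i_k$ and $\sigma_0=0$. Intervals are intervals of integers.
Distances in a lattice are measured in its undirected Hasse diagram.

\subsection{Triangulations and parent functions}

We identify binary trees with $N$ nodes with triangulations of a convex polygon
with vertices $0,1,\dots,N+1$, and rotations with flips. Triangles are written
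with their vertices in increasing order.

Let $p_T(j)$ and $q_T(j)$ be the smallest and the largest neighbour of $j$ in a
triangulation $T$. For $1\le j\le N$, the only triangle with middle vertex $j$
is $(p_T(j),j,q_T(j))$. Also, $p_T(N+1)=0$. We call $p_T$ the \emph{parent
function} of $T$. It is a form of the bracket vector of \cite{HT}, and
$T\mapsto p_T$ is a bijection onto the functions on $[1,N]$ such that
\begin{equation}\label{eq:parent}
0\le p(j)<j,\qquad\text{and}\qquad p(j)<k<j\ \Longrightarrow\ p(k)\ge p(j).
\end{equation}
The Tamari order is the pointwise order of these functions.

\begin{lemma}\label{lem:flip}
Two triangulations are related by a flip if and only if their parent functions
differ at a single point $y$, and the two values $u<x$ taken at $y$ satisfy
$p(x)=u$.
\end{lemma}

\begin{proof}
A flip in a quadrilateral $u<x<y<v$ exchanges the triangles $(u,x,y)$,
$(u,y,v)$ with $(u,x,v)$, $(x,y,v)$. Only $p(y)$ changes, from $u$ to $x$, and
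$p(x)=u$ on both sides.

Conversely, let $p$ and $p'$ agree except that $p(y)=u$ and $p'(y)=x$, with
$p(x)=u$. Let $(x,y,v)$ be the triangle of $p'$ with middle vertex $y$. Then
$p(v)=p'(v)<y<v$, so that $p'(v)\le p(y)=u$ by \eqref{eq:parent}. Hence $x$ is
not the smallest neighbour of $v$, and $p'$ also has the triangle $(u,x,v)$.
Flipping the diagonal $xv$ gives $p$.
\end{proof}

For $0\le j\le N+1$, let $X_T(j)=\{j,p_T(j),p_T(p_T(j)),\dots,0\}$ be the set
of \emph{ancestors} of $j$.

\begin{lemma}\label{lem:chain}
(i) A vertex $x\le j$ is in $X_T(j)$ if and only if $p_T(k)\ge x$ for all
$k\in(x,j]$.

(ii) The triangles with largest vertex $j+1$ are the $(x,x',j+1)$, where $x<x'$
are consecutive elements of $X_T(j)\cap[p_T(j+1),j]$. Moreover,
\[
X_T(j+1)=\big(X_T(j)\cap[0,p_T(j+1)]\big)\cup\{j+1\}.
\]
\end{lemma}

\begin{proof}
If the condition in (i) holds, the iterates of $p_T$ cannot jump over $x$. The
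converse follows from \eqref{eq:parent}, applied to the ancestors of $j$
greater than $x$. For (ii), let $p_T(j+1)=x_0<\dots<x_t=j$ be the neighbours of
$j+1$ smaller than $j+1$. The triangles $(x_{k-1},x_k,j+1)$ show that
$p_T(x_k)=x_{k-1}$.
\end{proof}

\subsection{The sylvester graphs}

Sylvester classes of words are parametrized by binary search trees in which
every key is strictly smaller than the keys of its right subtree \cite{HNT}.
For words of evaluation $I$, this means that the $j$th node in infix order may
have a right child only if $j$ belongs to
\[
D=\{\sigma_0,\sigma_1,\dots,\sigma_{n-1}\}.
\]
The $n$ elements of $D$ will be called \emph{marked} vertices. Now, a node $j$
has a right child exactly when it is a value of the parent function. So we
define $\T_I$ as the set of triangulations in which the smallest vertex of
every triangle is marked, that is, whose parent function takes its values in
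$D$.

By Lemma~\ref{lem:flip}, a flip which lowers the parent function creates no new
value. Thus $\T_I$ is an ideal of the Tamari order, and its Hasse diagram is
the graph of flips between its elements. For $I=(m^n)$, it is the Hasse diagram
of the $m$-Tamari lattice \cite{BFP,NT}. In general, one obtains $\nu$-Tamari
lattices \cite{PV,CPS}.

\begin{example}{\rm
The class of a word $w$ has the parent function which sends $j$ to the largest
letter smaller than $j$ lying to the right of $j$ in the standardized word
$\std(w)$, and to $0$ if there is no such letter. For $w=213132$, we have
$D=\{0,2,4\}$, $\std(w)=315264$ and $p=(0,0,2,0,4,4)$.
}\end{example}

Define the \emph{Hamming distance}
\[
h(S,T)=\#\{j\in[1,N] : p_S(j)\ne p_T(j)\}.
\]
By Lemma~\ref{lem:flip}, $\dist(S,T)\ge h(S,T)$. All the parent functions of
$\T_I$ vanish on $[1,i_1]$, so that $h(S,T)\le N-i_1$.

\subsection{The metasylvester graphs}

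Each metasylvester class contains exactly one word with no pattern
$a\cdots b\cdots a$, $a<b$ \cite{NT}. Let $\M_I$ be the set of these words of
evaluation $I$. In such a word, the \emph{block} $B_a$ is the factor running
from the first to the last occurrence of $a$. All its letters are at most $a$,
and two blocks are either nested or disjoint.

A \emph{hop} exchanges a block $B_a$ with an adjacent letter $c>a$:
\begin{equation}\label{eq:hop}
u\,B_a\,c\,v\ \longleftrightarrow\ u\,c\,B_a\,v .
\end{equation}
The hops are the edges of the Hasse diagram of the $s$-weak order for $s=I$
\cite[Cor.~2.2]{GMPTY}, and we regard $\M_I$ as a graph in this way. For
$I=(m^n)$, this order is the metasylvester lattice.

\begin{example}{\rm
The neighbours of $22411433$ are $42211433$, $22114433$, $22441133$ and
$22411334$.
}\end{example}

\section{Distances in the $m$-Tamari lattices}\label{sec:tam}

We want to join two elements of $\T_I$ by a path along which the parent of each
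unmarked vertex changes at most once. To change the parent of a vertex from $u$
to $x$, we need the edge $ux$. The difficulty is to provide all these edges at
the right times with $O(n)$ further flips.

\subsection{Random triangulations}

We start with an elementary bound, going back to \cite{STT}.

\begin{lemma}\label{lem:fan}
Let $T$ and $T'$ be triangulations of a convex polygon, and suppose that $T'$
has $t$ diagonals which are not in $T$. Then $T$ and $T'$ are connected by at
most $2t$ flips. If these $t$ diagonals have a common endpoint, $t$ flips
suffice.
\end{lemma}

\begin{proof}
The common diagonals cut the polygon into cells. In a cell, any triangulation
can be turned into the fan at a given vertex by flips which each add a diagonal
of this fan. Go through a fan in each cell. In the second case, $T'$ is itself
a fan in each cell.
\end{proof}

Choose once and for all a uniformly random total order on $D$, called
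\emph{priority}. For a nonempty set $Z\subseteq D$, let $\Delta(Z)$ be the
triangulation of the convex polygon with vertex set $Z$ obtained by repeatedly
cutting off the vertex of lowest priority. If $|Z|\le2$, it has no triangle,
and if $|Z|=2$ it has one edge.

A pair $\{u,v\}$ is an edge of $\Delta(Z)$ if and only if, on one of the two
arcs of the cycle $Z$ which join $u$ to $v$, the vertices $u$ and $v$ have the
two highest priorities. In particular,
\begin{equation}\label{eq:mono}
\text{if $Z_1\subseteq Z$, an edge of $\Delta(Z)$ with both ends in $Z_1$ is an
edge of $\Delta(Z_1)$.}
\end{equation}
Write $H_s=1+\frac12+\dots+\frac1s$.

\begin{lemma}\label{lem:cross}
Let $Z,Z'\subseteq D$ be nonempty, with $\max Z<\min Z'$, and let
$s=\min(|Z|,|Z'|)$. The expected number of edges of $\Delta(Z\cup Z')$ joining
$Z$ to $Z'$ is at most $4H_s$.
\end{lemma}

\begin{proof}
The cycle $Z\cup Z'$ has two junctions between $Z$ and $Z'$, and an arc from
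$Z$ to $Z'$ goes through exactly one of them. Fix a junction. Consider the arc
through it with $i$ vertices in the smaller set and $k$ vertices in the other
one. Its ends have the two highest priorities with probability
$\binom{i+k}{2}^{-1}$. The junction therefore contributes at most
\[
\sum_{i=1}^{s}\sum_{k\ge1}\frac{2}{(i+k)(i+k-1)}=\sum_{i=1}^s\frac2i=2H_s .
\qedhere
\]
\end{proof}

\subsection{Merging and popping}

For a vertex $z>\max Z$, let $F(Z,z)$ consist of the triangles of $\Delta(Z)$
together with the triangle $(\min Z,\max Z,z)$. If $|Z|=1$, we take $F(Z,z)$ to
be empty. This is a triangulation of the polygon $Z\cup\{z\}$ with no diagonal
at $z$.

We shall use two operations, each of which retriangulates a subpolygon.
\begin{itemize}
\item \emph{Merging at $y$.} Let $Z,Z'\subseteq D$ with $\max Z<y=\min Z'$ and
$\max Z'<z$. Replace
\[
F(Z,y)\cup F(Z',z)\cup\{(\min Z,y,z)\}\qquad\text{by}\qquad F(Z\cup Z',z).
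\]
\item \emph{Popping $x$.} Let $Z\subseteq D$ have largest elements $x^-<x$, and
let $x<z$. Replace
\[
F(Z,z)\qquad\text{by}\qquad F(Z\setminus\{x\},z)\cup\{(x^-,x,z)\}.
\]
\end{itemize}
All the vertices of the subpolygon, except possibly the largest one, are
marked. Hence any flips performed inside it keep us in $\T_I$.

Define an increasing function $f$ by $f(1)=3$ and $f(s)=8H_s-2$ for $s\ge2$.

\begin{lemma}\label{lem:cost}
Let the sets $Z$ and $Z'$ be fixed independently of the priorities. A merge can
be done with an expected number of flips at most $f(\min(|Z|,|Z'|))$. A pop can
be done with an expected number of flips at most $3$.
\end{lemma}

\begin{proof}
Consider a merge, and let $s=\min(|Z|,|Z'|)$. The diagonals of $F(Z\cup Z',z)$
are edges of $\Delta(Z\cup Z')$. By \eqref{eq:mono}, those with both ends in
$Z$, or both ends in $Z'$, are already present before the merge. So every new
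diagonal joins $Z$ to $Z'$. One of the edges joining $Z$ to $Z'$, namely
$\{\max Z,y\}$, is a side of the polygon. By Lemma~\ref{lem:cross}, the expected
number of new diagonals is thus at most $4H_s-1$. If $s=1$, they have a common
endpoint. Lemma~\ref{lem:fan} gives the bound $f(s)$.

In a pop, the diagonals of $F(Z,z)$ which do not contain $x$ survive, again by
\eqref{eq:mono}. Apply Lemma~\ref{lem:cross} to $Z\setminus\{x\}$ and $\{x\}$,
and discard the side $\{x^-,x\}$. The expected number of diagonals at $x$ is at
most $3$, and the second case of Lemma~\ref{lem:fan} applies.
\end{proof}

\subsection{The sweep}

We first treat comparable elements.

\begin{proposition}\label{prop:sweep}
Let $A,C\in\T_I$ with $p_C\le p_A$. Then
\[
\dist(A,C)\le h(A,C)+13n .
\]
\end{proposition}

\begin{proof}
Write $X_j=X_A(j)$ and $Y_j=X_C(j)$. By Lemma~\ref{lem:chain}(i), we have
$Y_j\subseteq X_j$. All the elements of $X_j$, except possibly $j$, are marked.
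For $0\le j\le N+1$, let $R_j$ be the set formed of
\begin{itemize}
\item the triangles of $A$ whose largest vertex is at most $j$;
\item the triangles of $C$ whose largest vertex is greater than $j$;
\item the triangles of $F(X_j\cap[y,y'),y')$, for all consecutive elements
$y<y'$ of $Y_j$.
\end{itemize}
Then $R_0=C$ and $R_{N+1}=A$. We shall pass from $R_j$ to $R_{j+1}$ by flips
within $\T_I$. This will also show, by induction, that each $R_j$ is in $\T_I$.

\smallskip\noindent\emph{One step of the sweep.}
Set $z=j+1$, $c=p_C(z)$ and $a=p_A(z)$, so that $c\le a$. Let
\[
Y_j\cap[c,j]=\{c=y_0<y_1<\dots<y_r=j\},\qquad Z_k=X_j\cap[y_{k-1},y_k).
\]
By Lemma~\ref{lem:chain}(ii), $R_{j+1}$ is obtained from $R_j$ by replacing
\begin{equation}\label{eq:before}
F(Z_k,y_k)\quad\text{and}\quad (y_{k-1},y_k,z)\qquad(1\le k\le r)
\end{equation}
by
\begin{equation}\label{eq:after}
F(X_j\cap[c,a],z)\quad\text{and}\quad (x,x',z)\qquad
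\text{($x<x'$ consecutive in $X_j\cap[a,j]$).}
\end{equation}

Suppose first that $j$ is marked. Start from $F(\{j\},z)$, which is empty, and
merge at $y_r,y_{r-1},\dots,y_1$ in turn. This changes \eqref{eq:before} into
$F(X_j\cap[c,j],z)$. Then pop the elements of $X_j\cap(a,j]$ in decreasing
order. The result is \eqref{eq:after}.

Suppose now that $j$ is not marked. Then $c\le a<j$, so that $r\ge1$, and
\[
\min Z_r=p_C(j),\qquad \max Z_r=p_A(j).
\]
We first replace
\begin{equation}\label{eq:direct}
F(Z_r,j)\cup\{(p_C(j),j,z)\}\qquad\text{by}\qquad
F(Z_r,z)\cup\{(p_A(j),j,z)\}.
\end{equation}
If $p_C(j)=p_A(j)$, the two sides are equal. Otherwise both contain
$\Delta(Z_r)$, and they differ by \emph{one} flip, in the quadrilateral
$p_C(j)<p_A(j)<j<z$. This flip stays in $\T_I$. Next, merge at
$y_{r-1},\dots,y_1$ to get $F(X_j\cap[c,j),z)$, and pop the elements of
$X_j\cap(a,j)$ in decreasing order. The result is again \eqref{eq:after}.

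\smallskip\noindent\emph{The total cost.}
The flips \eqref{eq:direct} number at most $h(A,C)$. Each marked vertex $y\ne0$
is popped once, when $z=q_A(y)$, and there is one merge at $y$, when
$z=q_C(y)$. The sets involved depend only on $A$ and $C$, so
Lemma~\ref{lem:cost} applies. The pops cost at most $3n$ flips on average.

In the merge at $y$, the two sets are contained in
\begin{equation}\label{eq:two}
D\cap[p_C(y),y)\qquad\text{and}\qquad D\cap[y,q_C(y)),
\end{equation}
respectively. Let $\mu_y$ be the smaller cardinality of the two sets
\eqref{eq:two}. The triangles of $C$ split $D=D\cap[0,N+1)$ recursively in this
way. For an unmarked $y$, we have $q_C(y)=y+1$, and the second set is empty. For
a marked $y$, both sets are nonempty. The marked vertices $y\ne0$ are therefore
the internal nodes of a full binary tree with $n$ leaves, and $\mu_y$ is the
number of leaves of the smaller subtree of $y$.

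In this tree, the nodes having at least $s$ leaves below them form a subtree.
Its minimal nodes have disjoint sets of leaves, so there are at most $n/s$ of
them. Its branching nodes are the $y$ such that $\mu_y\ge s$, so there are fewer
than $n/s$ of these. With $f(0)=0$, the expected cost of the merges is at most
\[
\sum_y f(\mu_y)\le\sum_{s\ge1}\big(f(s)-f(s-1)\big)\frac ns
=n\Big(3+\frac72+\sum_{s\ge3}\frac{8}{s^2}\Big)<10n .
\]
Hence some choice of priorities gives a path of length at most $h(A,C)+13n$.
\end{proof}

The general case reduces to this one. Given $S,T\in\T_I$, the pointwise maximum
of $p_S$ and $p_T$ satisfies \eqref{eq:parent}. Indeed, if $k<j$ exceeds both
$p_S(j)$ and $p_T(j)$, then $p_S(k)\ge p_S(j)$ and $p_T(k)\ge p_T(j)$. So this
maximum is the parent function of some $U\in\T_I$. It agrees at each point with
$p_S$ or with $p_T$, whence $h(S,U)+h(U,T)=h(S,T)$. Applying
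Proposition~\ref{prop:sweep} twice, we obtain our first main result.

\begin{theorem}\label{th:dist}
Let $I$ be a composition with $n$ parts. For all $S,T\in\T_I$,
\[
h(S,T)\le\dist(S,T)\le h(S,T)+26n .
\]
\end{theorem}

\subsection{The diameter}

An error term of order $n$ cannot be avoided.

\begin{theorem}\label{th:diamT}
If all the parts of $I$ are at least $2$, then
\[
N-i_1+n-3\ \le\ \diam\T_I\ \le\ N-i_1+26n .
\]
In particular, \eqref{eq:introT} holds.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{th:dist}. For the lower bound, let
$p_S$ and $p_T$ vanish on $[1,\sigma_1]$. For $k\ge2$ and
$j\in(\sigma_{k-1},\sigma_k]$, set
\[
(p_S(j),p_T(j))=
\begin{cases}
(\sigma_0,\ \sigma_{k-1})&\text{if $k$ is even,}\\
(\sigma_{k-1},\ \sigma_1)&\text{if $k$ is odd.}
\end{cases}
\]
Both functions satisfy \eqref{eq:parent}, and $h(S,T)=N-i_1$.

Consider a path from $S$ to $T$, and let $4\le k\le n$. Put $u=\sigma_0$ if $k$
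is even, and $u=\sigma_1$ if $k$ is odd. The unmarked vertex $\sigma_k-1$ has
parent $u$ at one end of the path and $\sigma_{k-1}$ at the other end. Suppose
that its parent changes only once. By Lemma~\ref{lem:flip}, the parent of
$\sigma_{k-1}$ is $u$ at that moment. But its parents in $S$ and $T$ are
$\sigma_{k-2}$ and $\sigma_1$ if $k$ is even, and $\sigma_0$ and $\sigma_{k-2}$
if $k$ is odd. Neither of them is $u$, so the parent of $\sigma_{k-1}$ changes
at least twice.

Thus each of the $n-3$ disjoint pairs $\{\sigma_{k-1},\sigma_k-1\}$ contains a
vertex whose parent changes at least twice. The path has length at least
$h(S,T)+n-3$.
\end{proof}

\begin{example}{\rm
For $I=(2,2,2,2)$, the two functions are $(0,0,0,0,4,4,0,0)$ and
$(0,0,2,2,2,2,6,6)$. They differ in six places. The last entries can pass
directly from $0$ to $6$ only while $p(6)=0$, so that at least seven flips are
needed.
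}\end{example}

\begin{corollary}\label{cor:limit}
The limit $c_m=\lim_{n\to\infty}D_m(n)/n$ exists, and
\[
m+1\le c_m\le\min(2m,\,m+26).
\]
\end{corollary}

\begin{proof}
Let $p$ be a parent function for $(m^{n+n'})$, and put $M=mn$. Its restriction
to $[1,M]$ is a parent function for $(m^n)$, and $j\mapsto\max(p(M+j)-M,0)$ is
one for $(m^{n'})$. Every pair of parent functions arises in this way. By
Lemma~\ref{lem:flip}, a flip of $p$ changes at most one of the two functions,
and it does so by a flip. Hence $D_m(n+n')\ge D_m(n)+D_m(n')$, and the limit
exists by Fekete's lemma.

Any element can be turned into the fan at $0$ by flips which each set a nonzero
parent to $0$. This gives $D_m(n)\le2m(n-1)$. The other bounds come from
Theorem~\ref{th:diamT} for $m\ge2$, and from \cite{STT} for $m=1$.
\end{proof}

\section{Distances in the metasylvester lattices}\label{sec:meta}

In this section, $n\ge3$ and all the parts of $I$ are at least $2$. We set
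\[
\Lambda=i_2+2(i_3+\dots+i_n),
\]
so that $\Lambda=m(2n-3)$ for $I=(m^n)$.

\subsection{Links}

Let $B_a$ and $B_b$ be adjacent blocks, in either order, with $a<b$. When $B_a$
hops over the nearest occurrence of $b$, it lands between two occurrences of
$b$, since $i_b\ge2$. The two blocks have become a single one. We call this hop
a \emph{link}.

A link can be undone by one hop, wherever the resulting block has been moved in
the meantime. This is the operation which is missing for $m=1$: it allows many
letters to travel together.

\begin{proposition}\label{prop:up}
We have $\diam\M_I\le\Lambda+16n\lceil\log_2n\rceil+8n$.
\end{proposition}

\begin{proof}
Let $w\in\M_I$, and let $w_c$ be its restriction to the letters at most $c$.
Put $L=\lceil\log_2n\rceil$. We shall join $w$ to $w_2\,3^{i_3}\cdots n^{i_n}$ by
at most
\begin{equation}\label{eq:half}
i_3+\dots+i_n+8nL+4n
\end{equation}
hops. This is enough, because the possible words $w_2$ form a path with $i_2$
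edges.

The word $w_c$ is the product of its maximal blocks, and $B_c$ is one of them.
The maximal blocks of $w_{c-1}$ are obtained by replacing $B_c$ with the maximal
blocks strictly contained in it. Call these the \emph{children} of $c$, and let
$k_c$ be their number. A block is a child of at most one letter, so that
$\sum_ck_c\le n-1$.

Give the letters the \emph{ranks} $0,\dots,n-1$, in the order of their first
occurrences in $w$. The rank of a block $B_a$ is that of $a$. For a dyadic
interval $J\subseteq[0,2^L)$, define a block $P_c(J)$, possibly empty, as
follows. If $J$ is a singleton, $P_c(J)$ is the maximal block of $w_c$ with this
rank, if there is one. If $J$ has halves $J'<J''$, then $P_c(J)$ is
$P_c(J')P_c(J'')$, the two blocks being linked if both are nonempty. Set
\[
v_c=P_c\big([0,2^L)\big)\,(c+1)^{i_{c+1}}\cdots n^{i_n}.
\]
We pass from $w$ to $v_n$ with at most $n-1$ links, and from $v_2$ to
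$w_2\,3^{i_3}\cdots n^{i_n}$ by undoing at most one.

It remains to pass from $v_c$ to $v_{c-1}$. The ranks of the letters of $B_c$
form an interval $R$, and $B_c$ is the only maximal block of $w_c$ with rank in
$R$. If $J$ is disjoint from $R$, then $P_c(J)=P_{c-1}(J)$. We proceed in four
steps.
\begin{enumerate}
\item Undo, from the top down, the links made at the intervals $J$ which meet
$R$. Such a $J$ has blocks in both halves, so it is not contained in $R$, and it
contains an endpoint of $R$. Hence we undo $\ell\le2L$ links. The prefix becomes
\[
U_1\cdots U_e\,B_c\,U_{e+1}\cdots U_\ell ,
\]
where the $U_k$ are the nonempty blocks $P_c(J)$, for the maximal dyadic
intervals $J$ disjoint from $R$.
\item If there is a block among the children of $c$ and
$U_{e+1},\dots,U_\ell$, take the rightmost one and move it leftwards. It is
linked with each of these blocks that it meets, and it hops over each occurrence
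of $c$, until it has passed the first one. This takes at most $k_c+\ell$ links
and $i_c$ other hops.
\item Undo the links of step (2), in reverse order. The prefix is now
$U_1\cdots U_e$, then the children of $c$ in their original order, then
$U_{e+1}\cdots U_\ell\,c^{i_c}$.
\item Make, from the bottom up, the links of $P_{c-1}$ at the intervals which
meet $R$. There are at most $k_c+\ell$ of them, and the result is $v_{c-1}$.
\end{enumerate}
These steps take at most $i_c+8L+3k_c$ hops. Summing over $c=n,\dots,3$ gives
\eqref{eq:half}.
\end{proof}

\subsection{Alternations}

For the lower bound, we restrict words to intervals of the alphabet. A
\emph{splitting tree} of an interval of letters is a binary tree of nested
intervals, in which each node $K$ with $|K|\ge2$ is the union of two nonempty
intervals $K^-<K^+$, its children. For such a node, let $\alt_K(w)$ be the
number of pairs of adjacent letters, in the restriction $w|_K$, with one letter
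in $K^-$ and the other in $K^+$.

\begin{lemma}\label{lem:alt}
For any splitting tree and any $w,w'\in\M_I$,
\[
\dist(w,w')\ge\frac12\sum_K\big|\alt_K(w)-\alt_K(w')\big| .
\]
\end{lemma}

\begin{proof}
Consider a hop of $B_a$ over $c$, and a node $K$. If $c\notin K$, the
restriction to $K$ does not change. If $c\in K$ and $a\notin K$, no letter of
$B_a$ is in $K$, and again it does not change.

Suppose that $a,c\in K$. The restriction of $B_a$ begins and ends with $a$. So,
in $w|_K$, three adjacent pairs $xa$, $ac$, $cy$ are exchanged with $xc$, $ca$,
$ay$, where $x$ or $y$ may be missing. If $a$ and $c$ lie in the same child of
$K$, then $\alt_K$ is unchanged. Otherwise it changes by at most $2$. At most
one node separates $a$ from $c$, so the whole sum changes by at most $2$.
\end{proof}

\begin{theorem}\label{th:diamM}
If $n\ge3$ and all the parts of $I$ are at least $2$, then
\[
\tfrac12(n-2)\log_2(n-2)-5n+9\ \le\ \diam\M_I-\Lambda\ \le\
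16n\lceil\log_2n\rceil+8n .
\]
In particular, for $m\ge2$, the metasylvester lattice has diameter
$m(2n-3)+\Theta(n\log n)$ as $n\to\infty$, uniformly in $m$.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:up}. For the lower bound, take a
splitting tree of $[3,n]$ in which the sizes of $K^-$ and $K^+$ always differ by
at most $1$. Define a permutation $\pi_K$ of each node $K$ recursively, by
interleaving $\pi_{K^-}$ and $\pi_{K^+}$ so that their letters alternate. Let
$\pi=\pi_{[3,n]}$, and let $\widetilde\pi$ be obtained from $\pi$ by replacing
each letter $c$ with $c^{i_c}$. Consider a path between
\[
w=1^{i_1}\,\widetilde\pi\,2^{i_2}\qquad\text{and}\qquad
w'=2^{i_2}\,3^{i_3}\cdots n^{i_n}\,1^{i_1}.
\]
Call an occurrence of a letter \emph{inner} if it is neither the first nor the
last one. We count separately the hops over inner occurrences and the other
hops.

A letter $x<c$ can change sides with respect to a given occurrence of $c$ only
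when a block containing $x$ hops over this occurrence. For $c\ge3$, every
occurrence of $c$ is passed by the letter $1$ from left to right, and by the
letter $2$ from right to left. This requires two distinct hops. Every occurrence
of $2$ is passed by the letter $1$. Hence there are at least
$\Lambda-2(2n-3)$ hops over inner occurrences.

Now erase the inner occurrences in all the words of the path. The hops over
inner occurrences disappear, and the other ones become hops in $\M_{(2^n)}$. At
the two ends of the resulting path, $\alt_K$ takes the values $|K|-1$ and $1$.
The sum of $|K|$ over the $n-3$ internal nodes is the sum of the depths of the
$n-2$ leaves, which is at least $(n-2)\log_2(n-2)$. By Lemma~\ref{lem:alt}, the
number of these other hops is at least
\[
\frac12\sum_K(|K|-2)\ \ge\ \frac12(n-2)\log_2(n-2)-(n-3).
\]
Adding the two counts gives the result.
\end{proof}

\subsection{Binary search trees}

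The same arguments estimate individual distances. For a permutation $\pi$ of
$[1,n]$, let $\delta(\pi)$ be the distance in $\M_{(2^n)}$ from
$\pi_1\pi_1\,\pi_2\pi_2\cdots\pi_n\pi_n$ to $11\,22\cdots nn$.

Recall the offline cost of accessing a sequence of keys in a binary search tree
\cite{DHIKP}. One chooses an initial tree. At each access, one chooses a
connected set $Q$ of nodes containing the root and the key, rearranges $Q$
arbitrarily as a search tree while keeping the subtrees hanging from it intact,
and pays $|Q|$. The least total cost of accessing $\pi_1,\dots,\pi_n$ is denoted
by $\OPT(\pi)$. We need two known facts.
\begin{itemize}
\item[(a)] $\OPT(\pi)$ changes by at most a constant factor when $\pi$ is
inverted or reversed \cite{DHIKP}.
\item[(b)] For a balanced splitting tree of $[1,n]$, we have
\[
\OPT(\pi)=O\Big(\Big(n+\sum_K\alt_K(\pi)\Big)\log\log n\Big).
\]
This is the analysis of Tango trees \cite{DHIP}; see also \cite{LW}.
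\end{itemize}

\begin{theorem}\label{th:bst}
For all permutations $\pi$ of $[1,n]$,
\[
\delta(\pi)=O(\OPT(\pi))\qquad\text{and}\qquad
\OPT(\pi)=O\big((n+\delta(\pi))\log\log n\big).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:alt} gives $\sum_K\alt_K(\pi)\le2\delta(\pi)+n-1$, so the second
estimate follows from (b).

For the first one, take an optimal execution of the accesses
$\pi^{-1}(n),\dots,\pi^{-1}(1)$. By (a), its cost is $O(\OPT(\pi))$. Just before
the access to $\pi^{-1}(c)$, associate a block with each node $k$ of the current
tree. It is obtained by linking, from left to right, the nonempty ones among
three blocks: that of the left child of $k$, the block $\pi_k\pi_k$ if
$\pi_k\le c$, and that of the right child of $k$. The current word is the block
of the root, followed by $(c+1)^2\cdots n^2$. The first of these words is
reached with $n-1$ links.

Let $Q$ be the set of nodes rearranged by this access. Undo the links made at
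the nodes of $Q$. This leaves at most $2|Q|+1$ blocks, and one of them is $cc$.
Link together those of them which lie to the right of $cc$, let the result hop
over the two letters $c$, and undo these links. Finally, link the blocks other
than $cc$ according to the new shape of $Q$. We reach the next word in at most
$8|Q|+2$ hops, and the last word is $11\,22\cdots nn$.
\end{proof}

Kozma and Saranurak \cite{KS} turn executions of stable heaps into executions of
search trees. The simulation above goes in the other direction, and it is
simpler because links may be undone.

\section{Conclusions and perspectives}\label{sec:concl}

\subsection{Exact values}

The exact value of $D_m(n)$ remains open for $m\ge2$, and so does the constant
$c_m$. The only known value, $c_1=2$, is compatible with both $m+1$ and $2m$.
Corollary~\ref{cor:limit} excludes $2m$ as soon as $m\ge27$, but it does not
decide whether $c_2$ is $3$, $4$, or something in between. We have not tried to
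optimize the constant $26$.

\subsection{Dynamic optimality}

We do not know whether the factor $\log\log n$ can be removed from
Theorem~\ref{th:bst}. If it can, approximating the best offline binary search
tree for a permutation within a constant factor amounts to approximating a
distance in the metasylvester lattice.

\subsection{Other evaluations}

Theorem~\ref{th:dist} holds for all compositions, whereas
Theorem~\ref{th:diamM} requires parts at least $2$. Compositions in which only
some parts equal $1$ interpolate between Theorem~\ref{th:diamM} and the
quadratic diameter of the permutahedron. It would be interesting to describe
this transition.

\end{document}
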